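\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\renewcommand{\L}{\mathrm L}
\newcommand{\E}{\mathsf E}
\renewcommand{\H}{\mathsf H}
\newcommand{\Q}{\mathsf Q}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[2]{\langle{#1},{#2}\rangle}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}

\title{On the optimal constant between Sobolev and\\ Hardy-Littlewood-Sobolev deficits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deficit in Sobolev's inequality controls the deficit in the dual Hardy-Littlewood-Sobolev inequality, with a normalized optimal constant which was known to lie in $[d/(d+4),1)$. We prove that the value $d/(d+4)$ given by linearization is never optimal: the constant is larger than $2^{-2/d}$, it is achieved, and it is smaller than $2^{-1/d}$ in large dimensions. In the limit case of Onofri's inequality, the optimal constant is exactly $1$. The proofs rely on the interaction of two Aubin-Talenti functions and on a decomposition of the optimal functions into two eigenfunctions of a conformal Laplacian.
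\end{abstract}

\section{Introduction}\label{Sec:Intro}

J.~Dolbeault observed in \cite{D11} that the Sobolev and Hardy-Littlewood-Sobolev inequalities, which are dual by the work of E.H.~Lieb \cite{Lieb}, are also related at the level of their deficits. With G.~Jankowiak, he extended this result in \cite{DJ} to every dimension $d\ge3$ and estimated the constant involved. Our purpose is to locate this constant and to study the equality case.

\medskip Let $d\ge3$, $2^*=\frac{2d}{d-2}$, $q=\frac{d+2}{d-2}$, and let $\mathsf S_d$ be the best constant in Sobolev's inequality $\|u\|_{2^*}^2\le\mathsf S_d\,\|\nabla u\|_2^2$ on $\R^d$. We denote by $\mathsf C_d$ the smallest constant such that
\be{S-HLS}
\mathsf S_d\,\|u^q\|_{\frac{2d}{d+2}}^2-\int_{\R^d}u^q\,(-\Delta)^{-1}u^q\,dx\le\mathsf C_d\,\|u\|_{2^*}^{\frac8{d-2}}\Big[\mathsf S_d\,\|\nabla u\|_2^2-\|u\|_{2^*}^2\Big]
\ee
for all nonnegative $u\in\mathcal D^{1,2}(\R^d)$, and we set $\C_d:=\mathsf C_d/\mathsf S_d$. The constant is the same for sign-changing functions if $u^q$ is read as $|u|^q$. According to \cite[Theorem~1]{DJ},
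\[
\frac d{d+4}\le\C_d<1\,.
\]
The lower bound comes from a linearization around the Aubin-Talenti functions, and the strict upper bound is not quantitative. Our first result improves both.

\begin{thm}\label{Thm:Main} For any $d\ge3$, we have
\[
\frac d{d+4}<2^{-2/d}<\C_d<1\,,
\]
and equality in \eqref{S-HLS} is achieved by a nonnegative function for which both sides are positive. Moreover,
\be{Asymptotics}
\frac34\le\liminf_{d\to\infty}d\,(1-\C_d)\le\limsup_{d\to\infty}d\,(1-\C_d)<2\log2\,.
\ee
In particular, $2^{-2/d}<\C_d<2^{-1/d}$ for $d$ large enough, and there is a constant $\kappa>0$ such that $\C_d\le1-\kappa/d$ for all $d\ge3$.
\end{thm}

The lower bound is obtained in Section~\ref{Sec:Bubbles} from a sum of two Aubin-Talenti functions, or \emph{bubbles}. For $d=3$, it replaces $0.428\ldots$ by $0.629\ldots$ It also rules out all losses of compactness, as we shall see in Section~\ref{Sec:Existence}. In Section~\ref{Sec:Large}, we show that an optimal function is the sum of two eigenfunctions of a weighted Laplacian and that $\C_d=q/(\mu_1\,\mu_2)$, where $\mu_1$ and $\mu_2$ are the eigenvalues: see Proposition~\ref{Prop:EL}. This structure is the source of the first inequality in \eqref{Asymptotics}.

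\medskip In dimension $d=2$, let $d\mu=\mu\,dx$ with $\mu(x)=\pi^{-1}(1+|x|^2)^{-2}$. For $f\in\mathcal D(\R^2)$, $M=\int_{\R^2}e^f\,d\mu$ and $g=e^f\mu$, the analogue of \eqref{S-HLS} is
\begin{multline}\label{Onofri}
\int_{\R^2}g\,\log\frac gM\,dx-\frac{4\pi}M\int_{\R^2}g\,(-\Delta)^{-1}g\,dx+M\,(1+\log\pi)\\
\le\C_2\,M\left[\frac1{16\pi}\,\|\nabla f\|_2^2+\int_{\R^2}f\,d\mu-\log M\right].
\end{multline}
It holds with $\C_2=1$ by \cite[Theorem~2]{DJ}. G.~Jankowiak and V.H.~Nguyen proved in \cite{JN} that the optimal constant is in $[1/3,1]$. Here we can compute it.

\begin{thm}\label{Thm:Onofri} The optimal constant in \eqref{Onofri} is $\C_2=1$.\end{thm}

The proof is given in Section~\ref{Sec:Onofri}. It also applies to Beckner's version of Onofri's inequality on $\S^d$, $d\ge2$, for which the constant was known to be in $[1/(d+1),1]$.

\medskip Our arguments in Sections~\ref{Sec:Bubbles} and~\ref{Sec:Existence} do not require the operator to be local. For $0<s<d/2$, let
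\be{Exponents}
p:=\frac{2d}{d-2s}\,,\quad q:=p-1\,,\quad p':=\frac pq\,,\quad\alpha:=\frac{2s}d=1-\frac2p\,,
\ee
and let $\mathsf S_{d,s}$ be the best constant in $\|u\|_p^2\le\mathsf S_{d,s}\,\|(-\Delta)^{s/2}u\|_2^2$.

\begin{thm}\label{Thm:Fractional} Let $d\ge2$ and $0<s<d/2$. The smallest constant $\C$ such that
\[
\mathsf S_{d,s}\,\|u\|_p^{2q}-\int_{\R^d}|u|^q\,(-\Delta)^{-s}|u|^q\,dx\le\C\,\mathsf S_{d,s}\,\|u\|_p^{2q-2}\Big[\mathsf S_{d,s}\,\|(-\Delta)^{s/2}u\|_2^2-\|u\|_p^2\Big]
\]
for all real-valued $u\in\dot H^s(\R^d)$ satisfies $2^{-2s/d}<\C<1$. It is achieved by a function for which both sides are positive. The same two bounds hold for the optimal constant among positive functions.
\end{thm}

For positive functions, the bounds of \cite{JN} are $\frac{d+2-2s}{d+2+2s}\le\C\le1$, with $\C<1$ if $s<1$. It is asked there whether the restriction on $s$ is only technical, and whether the constant can be equal to $1$ in the Onofri case. Theorems~\ref{Thm:Fractional} and~\ref{Thm:Onofri} answer both questions affirmatively.

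Let us be clear about what is not proved. For $d\ge3$, we have no closed formula for $\C_d$. Theorem~\ref{Thm:Main} excludes the two natural candidates, the second one even to first order in $1/d$, and it determines $1-\C_d$ within a factor less than $2$ for large $d$. We do not give a numerical value of $\kappa$, nor do we know whether optimal functions are radial up to conformal transformations.

\medskip We end this introduction with a few words on the literature. The fractional version of \cite{D11} is due to T.~Jin and J.~Xiong \cite{JX}. We are not aware of any improvement of the bounds of \cite{DJ,JN}, and the value of the constant is listed as unknown in the survey \cite{D24}. Much more has been done on the stability inequality of G.~Bianchi and H.~Egnell \cite{BE,CFW}, in which the remainder is a distance to the Aubin-Talenti functions. Its constant is of order $1/d$ by \cite{DEFFL}, and dual results can be found in \cite{Carlen,CLT}. T.~K\"onig \cite{K1,K2} proved that this constant is achieved, because it lies strictly below a spectral threshold and a two-bubble threshold. We borrow this scheme in Sections~\ref{Sec:Bubbles} and~\ref{Sec:Existence}. The local estimate of Lemma~\ref{Lem:Local} is of the same nature as those of \cite{DNK}.

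The factor $2^{-2/d}$ is also familiar from Aubin's inequality under a barycenter constraint (see \cite{FJWX,WYY} for recent results) and from the second Yamabe invariant of B.~Ammann and E.~Humbert \cite{AH}, whose nodal argument is used in Section~\ref{Sec:Large}. In that section we also use Hersch's centering lemma, the Kazdan-Warner identity, and Bochner's formula in the spirit of Obata's rigidity theorem \cite{Obata}.

\section{A pair of bubbles and consequences}\label{Sec:Bubbles}

In this section and the next one, $d\ge2$, $0<s<d/2$, and the exponents are those of \eqref{Exponents}. From now on we work on $\S^d\subset\R^{d+1}$. Unless otherwise specified, integrals, norms and the scalar product $\scalar\cdot\cdot$ refer to the uniform probability measure $d\sigma$. The letter $K$ denotes constants which do not depend on the asymptotic parameter under consideration.

Let $A$ be the operator which multiplies spherical harmonics of degree $k$ by
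\[
\lambda_k=\frac{\Gamma(k+\frac d2+s)\,\Gamma(\frac d2-s)}{\Gamma(k+\frac d2-s)\,\Gamma(\frac d2+s)}\,,\quad\mbox{so that}\quad\lambda_0=1\,,\quad\lambda_1=q\,,\quad\frac q{\lambda_2}=\frac{d+2-2s}{d+2+2s}\,.
\]
We recall the following facts from \cite{Lieb,Beckner}. The kernel of $A^{-1}$ is a positive multiple of $|\omega-\omega'|^{2s-d}$. For $u\in H^s(\S^d)\setminus\{0\}$, the sharp Sobolev and Hardy-Littlewood-Sobolev inequalities read
\[
\E[u]:=\frac{\scalar u{Au}}{\|u\|_p^2}\ge1\,,\quad\H[u]:=\frac{\scalar{|u|^q}{A^{-1}|u|^q}}{\|u\|_p^{2q}}\le1\,.
\]
Both quotients are invariant under $u\mapsto J_\gamma^{1/p}\,u\circ\gamma$, where $\gamma$ is a conformal transformation with Jacobian $J_\gamma$. We have $\E[u]=1$ if and only if $u$ is a multiple of a bubble $U=J_\gamma^{1/p}$, and bubbles satisfy $AU=U^q$ and $\|U\|_p=\H[U]=1$. By stereographic projection, the constant of Theorem~\ref{Thm:Fractional} is
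\[
\C=\sup_{\E[u]>1}\Q[u]\,,\quad\Q[u]:=\frac{1-\H[u]}{\E[u]-1}\,,
\]
and $\C=\C_d$ if $s=1$.

\begin{lem}\label{Lem:CS} If $\E[u]>1$, then $\Q[u]\le1/\E[u]$. If moreover $u\ge0$ and $h:=u^q-Au$, then
\be{Qlower}
\Q[u]\ge\frac1{\E[u]}-\frac{\scalar h{A^{-1}h}}{(\E[u]-1)\,\|u\|_p^{2q}}\,.
\ee
\end{lem}
\begin{proof} We write $\Q=\frac1\E-\frac{\E\,\H-1}{\E\,(\E-1)}$. With $v=|u|^{q-1}u$, the positivity of the kernel gives $\scalar{|u|^q}{A^{-1}|u|^q}\ge\scalar v{A^{-1}v}$. Hence $\E\,\H\ge1$ by the Cauchy-Schwarz inequality. If $u\ge0$, then $\|u\|_p^{2p}\,(\E\,\H-1)$ is the Gram determinant of $Au$ and $u^q=Au+h$ for the scalar product $\scalar\cdot{A^{-1}\cdot}$. It is therefore at most $\scalar u{Au}\,\scalar h{A^{-1}h}$.\end{proof}

A good test function should thus have a low energy and almost solve $Au=u^q$. With $\nu=\frac d2-s$ and $t>0$, we choose
\be{TwoBubbles}
u=U_++U_-\,,\quad U_\pm(\omega):=(\cosh t\mp\omega_{d+1}\sinh t)^{-\nu}\,,
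\ee
so that $h=(U_++U_-)^q-U_+^q-U_-^q\ge0$.

\begin{prop}\label{Prop:Lower} For $t$ large enough, $\Q[U_++U_-]>2^{-\alpha}$. In particular, $\C>2^{-\alpha}$.\end{prop}
\begin{proof} Let $\eta:=\scalar{U_+}{AU_-}=\int U_+^q\,U_-=\int U_+\,U_-^q$, so that $\scalar u{Au}=2+2\eta$. Let $\Sigma_\pm$ be the hemispheres $\{\pm\,\omega_{d+1}>0\}$. Since $U_+\ge e^{-\nu t}$ and $\int U_-^q=\int AU_-=\int U_-$, we have $\eta\ge e^{-\nu t}\int U_-$. On $\Sigma_-$, we have $U_+\le U_-$ and $U_+\le(\cosh t)^{-\nu}$. As $q>1$, it follows that
\[
\int_{\Sigma_-}U_+^p\le\int_{\Sigma_-}U_+^q\,U_-\le(\cosh t)^{-q\nu}\,e^{\nu t}\,\eta=o(\eta)\quad\mbox{as}\quad t\to\infty\,.
\]
We also have $\int_{\Sigma_+}U_+^q\,U_-\le(\cosh t)^{-\nu}$, so that $\eta\to0$. By symmetry and convexity,
\[
\|u\|_p^p\ge2\int_{\Sigma_+}\big(U_+^p+p\,U_+^q\,U_-\big)=2+2\,p\,\eta+o(\eta)\,,
\]
which gives $\E[u]\le2^\alpha\,(1-\eta+o(\eta))$.

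On $\Sigma_+$ we have $h\le K\,U_+^{q-1}\,U_-$. Using $U_-\le U_+$ and $p'>1$, we deduce that both $u\,h$ and $h^{p'}$ are bounded there by $K\,U_+^q\,U_-$. Thus $\|u\|_p^p=\scalar u{Au}+\int u\,h\to2$ and $\E[u]\to2^\alpha$. Moreover,
\[
\scalar h{A^{-1}h}\le\|h\|_{p'}^2\le K\,\eta^{2/p'}=o(\eta)
\]
because $p'<2$. We conclude from \eqref{Qlower} that $\Q[u]\ge2^{-\alpha}\,(1+\eta+o(\eta))$.\end{proof}

The gain due to the interaction survives at order $1/d$ as $d\to\infty$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, part 1: the last inequality in \eqref{Asymptotics}]
Let $s=1$ and $\eps:=q-1=\frac4{d-2}$. We fix $a>0$ and take $t=2a/\sqrt d$ in \eqref{TwoBubbles}. As $d\to\infty$, the law of $x=\sqrt d\,\omega_{d+1}$ converges to the standard Gaussian measure $d\gamma$, and all its exponential moments stay bounded. We also have $|\log U_\pm|\le K(1+|x|)$, which justifies the limits of integrals below. Locally uniformly in $x$,
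\[
U_\pm\to e^{\pm ax-a^2}\,,\quad u\to\bar u:=2\sqrt\eta\,\cosh(ax)\,,\quad\frac h\eps\to\bar u\,\mathsf e(ax)\,,
\]
where now $\eta:=e^{-2a^2}$ and $\mathsf e(y):=\log(1+e^{-2|y|})+\frac{2|y|}{1+e^{2|y|}}$. The last limit is that of $u\log u-U_+\log U_+-U_-\log U_-$. Let $m:=\int\bar u^2\,d\gamma=2+2\eta$. From $\E[u]=\|u\|_p^\eps\,(1-\|u\|_p^{-p}\int u\,h)$, we get
\[
\frac{\E[u]-1}\eps\to\delta_a:=\frac12\log m-\frac1m\int\bar u^2\,\mathsf e(ax)\,d\gamma\,.
\]
The function $\mathsf e$ satisfies $2|y|\le4\cosh^2y\;\mathsf e(y)\le K(1+|y|)$ and $\cosh^2y\;\mathsf e(y)^2\le K$. As $a\to\infty$, we thus have $\delta_a\to\frac12\log2$ and $\delta_a\le\frac12\log2-\frac12\,a\,\eta+O(\eta)$. Since $A\ge1$, \eqref{Qlower} yields
\[
\limsup_{d\to\infty}\frac{1-\C_d}\eps\le\delta_a+\frac1{m\,\delta_a}\int\bar u^2\,\mathsf e(ax)^2\,d\gamma\le\frac12\log2-\frac12\,a\,\eta+O(\eta)\,.
\]
It remains to fix $a$ large enough and to recall that $\eps\,d\to4$.\end{proof}

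\section{Linearization and existence of optimal functions}\label{Sec:Existence}

A maximizing sequence for $\Q$ could approach a bubble, or it could split into two pieces. The next two lemmas provide the corresponding thresholds.

\begin{lem}\label{Lem:Local} If $\E[u_n]>1$ and $u_n$ converges in $H^s(\S^d)$ to a nonzero multiple of a bubble, then $\limsup_{n\to\infty}\Q[u_n]\le q/\lambda_2<2^{-\alpha}$.\end{lem}
\begin{proof} As in \cite{BE,CFW}, we project $u_n$ on the nearest multiple of a bubble. After a conformal transformation and a multiplication by a constant, we obtain $u_n=1+\xi$, where $\xi=\sum_{k\ge2}\xi_k$ contains only spherical harmonics of degree $k\ge2$ and $\|\xi\|^2:=\scalar\xi{A\xi}\to0$. Since $p>2$, we have $\|u_n\|_p^2=1+q\,\|\xi\|_2^2+o(\|\xi\|^2)$. Hence
\[
\E[u_n]-1=\sum_{k\ge2}(\lambda_k-q)\,\|\xi_k\|_2^2+o(\|\xi\|^2)\,,
\]
and this quantity is comparable to $\|\xi\|^2$. Let $\hat u=u_n/\|u_n\|_p$ and $r=A\hat u-|\hat u|^{q-1}\hat u$. The map $u\mapsto|u|^{q-1}u$ is of class $C^1$ from $\L^p$ to $\L^{p'}$, so that $r=(A-q)\,\xi+o(\|\xi\|)$ in $H^{-s}$. Expanding the square and using the positivity of the kernel of $A^{-1}$, we find that
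\begin{align*}
\E[u_n]+\H[u_n]-2\ge\scalar r{A^{-1}r}&=\sum_{k\ge2}\frac{(\lambda_k-q)^2}{\lambda_k}\,\|\xi_k\|_2^2+o(\|\xi\|^2)\\
&\ge\Big(1-\frac q{\lambda_2}+o(1)\Big)\,(\E[u_n]-1)\,.
\end{align*}
This is the first inequality. Finally, $q/\lambda_2\le e^{-4s/(d+2)}\le e^{-\alpha}<2^{-\alpha}$ because $d\ge2$.\end{proof}

\begin{lem}\label{Lem:Split} If $\theta$, $\theta'>0$ and $\theta+\theta'=1$, then
\[
1-\theta^{1+\alpha}-\theta'^{\,1+\alpha}\le2^{-\alpha}\,\big(\theta^{1-\alpha}+\theta'^{\,1-\alpha}-1\big)\,.
\]
\end{lem}
\begin{proof} Assume that $\theta\le\frac12$ and let $m(\theta):=\theta^{1-\alpha}-\theta\ge0$. The inequality amounts to
\[
m(\theta)\,(2^{-\alpha}-\theta^\alpha)\ge m(\theta')\,(\theta'^{\,\alpha}-2^{-\alpha})\,.
\]
By concavity, $2^{-\alpha}-\theta^\alpha\ge\theta'^{\,\alpha}-2^{-\alpha}\ge0$. The function $m(\theta)-m(1-\theta)$ is concave on $[0,\frac12]$ and vanishes at both ends, so that $m(\theta)\ge m(\theta')$.\end{proof}

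\begin{proof}[Proof of Theorem~\ref{Thm:Fractional}, and of Theorem~\ref{Thm:Main}, part 2: existence]
By definition of $\C$,
\be{Sum}
\C\,\E[u]+\H[u]\ge\C+1\quad\forall\,u\in H^s(\S^d)\setminus\{0\}\,.
\ee
Let $(u_n)$ be a maximizing sequence for $\Q$ with $\|u_n\|_p=1$. By Lemma~\ref{Lem:CS}, $\E[u_n]$ is bounded, and therefore $\C\,\E[u_n]+\H[u_n]\to\C+1$. According to \cite{Gerard}, a bounded sequence in $\dot H^s(\R^d)$ which does not tend to $0$ in $\L^p$ has a nonzero weak limit, up to extraction, translations and dilations. We can thus assume that $u_n\to u\ne0$ weakly in $H^s(\S^d)$ and almost everywhere.

Let $r_n=u_n-u$, $\theta=\|u\|_p^p$ and $\theta'=1-\theta$. By the Brezis-Lieb lemma \cite{BL},
\[
\|r_n\|_p^p\to\theta'\quad\mbox{and}\quad|u_n|^q-|u|^q-|r_n|^q\to0\quad\mbox{in}\quad\L^{p'}\,.
\]
Moreover, $|r_n|^q\to0$ weakly in $\L^{p'}$. If $\theta<1$, we deduce that
\begin{align*}
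\E[u_n]&=\theta^{1-\alpha}\,\E[u]+\theta'^{\,1-\alpha}\,\E[r_n]+o(1)\,,\\
\H[u_n]&=\theta^{1+\alpha}\,\H[u]+\theta'^{\,1+\alpha}\,\H[r_n]+o(1)\,.
\end{align*}
Since $\theta^{1-\alpha}\ge\theta^{1+\alpha}$ and $\E[u]\ge1$, \eqref{Sum} implies that
\[
\C\,\theta^{1-\alpha}\,\E[u]+\theta^{1+\alpha}\,\H[u]\ge\C\,\theta^{1-\alpha}+\theta^{1+\alpha}\,,
\]
and the same holds with $(r_n,\theta')$ in place of $(u,\theta)$. Adding up and passing to the limit, we get
\[
\C\,\big(\theta^{1-\alpha}+\theta'^{\,1-\alpha}-1\big)\le1-\theta^{1+\alpha}-\theta'^{\,1+\alpha}\,.
\]
By Lemma~\ref{Lem:Split} this forces $\C\le2^{-\alpha}$, in contradiction with Proposition~\ref{Prop:Lower}.

Hence $\theta=1$, $u_n\to u$ in $\L^p$ and $\H[u_n]\to\H[u]$. Then \eqref{Sum} gives $\E[u]\ge\lim\E[u_n]$, so that the convergence is strong in $H^s$. The case $\E[u]=1$ is excluded by Lemma~\ref{Lem:Local} and Proposition~\ref{Prop:Lower}. Thus $\E[u]>1$ and
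\[
\C=\Q[u]\le1/\E[u]<1\,.
\]
The test functions \eqref{TwoBubbles} are positive, which proves the last statement of Theorem~\ref{Thm:Fractional}. If $s=1$, we can replace $u$ by $|u|$. In that case $q/\lambda_2=d/(d+4)$, and the first sentence of Theorem~\ref{Thm:Main} is proved.\end{proof}

\section{Spectral estimates and large dimensions}\label{Sec:Large}

In this section $s=1$ and $d\ge3$. With $\eps=\frac4{d-2}$, we have
\[
q=1+\eps\,,\quad p=2+\eps=\tfrac12\,\eps\,d\,,\quad A=1-\tfrac\eps d\,\Delta\,.
\]
Let $u\ge0$ be a maximizer of $\Q$ with $\|u\|_p=1$. We write $\C=\C_d$, $\E=\E[u]$, $\H=\H[u]$ and
\[
w:=A^{-1}u^q>0\,,\quad V:=u^\eps\,,\quad d\rho:=u^p\,d\sigma\,.
\]
We do not claim that $u$ is positive. Expressions involving negative powers of $u$ are considered on $\{u>0\}$ only; note that $\nabla u=0$ almost everywhere on $\{u=0\}$.

The function $u$ minimizes the $C^1$ functional on the left-hand side of \eqref{Sum}, and $\C\,\E+\H=\C+1$. The Euler-Lagrange equation is
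\be{EL}
Aw=V\,u\,,\quad\C\,Au=V\,(\Lambda\,u-q\,w)\,,\quad\mbox{with}\quad\Lambda:=\C\,\E+q\,\H=1+\C+\eps\,\H\,.
\ee
Once $V$ is given, this is a linear system with a constant matrix, which can be diagonalized.

\begin{prop}\label{Prop:EL} We have $\C<\H<1$. There are nonzero functions $\phi_1>0$ and $\phi_2$ of class $C^2$, and numbers $1<\mu_1<1/\C<q<\mu_2$, such that
\[
u=\phi_1+\phi_2\,,\quad w=\frac{\phi_1}{\mu_1}+\frac{\phi_2}{\mu_2}\,,\quad A\phi_i=\mu_i\,V\phi_i\,,\quad\C=\frac q{\mu_1\,\mu_2}\,.
\]
Moreover, the function $\zeta:=\H-w/u$ satisfies
\be{Moments}
\zeta\le\H-\frac\C q\,,\quad\int\zeta\,d\rho=0\,,\quad\int\zeta^2\,d\rho=\frac{(1-\H)\,(\H-\C)}q\,.
\ee
\end{prop}
\begin{proof} By Obata's theorem \cite{Obata} and the maximum principle, a nontrivial nonnegative solution of $Au=\mu\,u^q$ is a multiple of a bubble. As $\E>1$, our function $u$ solves no such equation. The Cauchy-Schwarz inequality $\E\,\H\ge1$ is therefore strict, and $1-\H=\C\,(\E-1)$ gives $\C<\H<1$.

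The polynomial $\C\,\mu^2-\Lambda\,\mu+q$ takes the value $\eps\,(1-\H)>0$ at $\mu=1$ and the value $-\,\eps\,(\H-\C)/\C<0$ at $\mu=1/\C$. Its roots satisfy $1<\mu_1<1/\C<\mu_2$ and $\mu_1\,\mu_2=q/\C$, whence $\mu_2>q$. We also know that $1/\C<2^{2/d}<q$. Let
\[
\phi_1:=\frac{\mu_1\,(\mu_2\,w-u)}{\mu_2-\mu_1}\,,\quad\phi_2:=\frac{\mu_2\,(u-\mu_1\,w)}{\mu_2-\mu_1}\,.
\]
By \eqref{EL} we have $A\phi_i=\mu_i\,V\phi_i$, and neither function vanishes identically by our first remark. Since $V\in\L^{d/2}$, the Brezis-Kato theorem \cite{BK} shows that $\phi_i\in\L^r$ for all $r<\infty$. Elliptic regularity then gives $\phi_i\in C^2$.

Assume that $\phi_1$ changes sign. One of its two parts $f=(\phi_1)_\pm$ is then such that $\rho(f>0)\le\frac12$. By Sobolev's and H\"older's inequalities,
\[
\|f\|_p^2\le\scalar f{Af}=\mu_1\int Vf^2\le\mu_1\,2^{-2/d}\,\|f\|_p^2\,,
\]
which contradicts $\mu_1<2^{2/d}$. Since $\int V\,u\,(\mu_2\,w-u)=\mu_2\,\H-1>0$, we get $\phi_1\ge0$, and then $\phi_1=\mu_1\,A^{-1}(V\phi_1)>0$. In particular $w/u\ge1/\mu_2\ge\C/q$, which is the first claim in \eqref{Moments}. The second one is the definition of $\H$. Testing the second equation in \eqref{EL} with $w$ gives $\C=\Lambda\,\H-q\int Vw^2$. The third claim follows, since $\int\zeta^2\,d\rho=\int Vw^2-\H^2$.\end{proof}

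We shall compare two estimates of opposite directions. The first one is a spectral gap, obtained by the nodal argument of \cite{AH}.

\begin{lem}\label{Lem:Gap} Let $\psi$ be bounded from above and such that $\int e^{p\psi}\,d\rho\le2$. For any $k\in H^1(\S^d)$, there is $\tau\in\R$ such that $f=k+\tau\,u$ satisfies
\[
\scalar f{Af}\ge\int V\,(1+\eps\,\psi)\,f^2\,.
\]
\end{lem}
\begin{proof} By continuity, we can choose $\tau$ such that $\|f_+\|_p=\|f_-\|_p$. Sobolev's inequality applied to $f_+$ and $f_-$ gives $\scalar f{Af}\ge2^{2/d}\,\|f\|_p^2$. We conclude by H\"older's inequality, since $\int V^{d/2}\,(1+\eps\,\psi)_+^{d/2}\,d\sigma\le\int e^{p\psi}\,d\rho\le2$.\end{proof}

The second one comes from differentiating \eqref{EL}. Let us define the nonnegative symmetric form
\[
\mathsf N(f,g):=\scalar{Af}{-\Delta g}=\int\Big(\nabla f\cdot\nabla g+\frac\eps d\,\Delta f\,\Delta g\Big)\,.
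\]

\begin{lem}\label{Lem:Gradient} Assume that $d\ge7$. Then $\int V\,\frac wu\,|\nabla u|^2$ is finite and, for any $b\in\R$ with $b^2<\C$,
\[
\mathsf N(u,u)\le q\int V\left[1+\frac{(1-b)^2+\eps\,\zeta}{\C-b^2}\right]|\nabla u|^2\,.
\]
\end{lem}
\begin{proof} The equation $Aw=u^q$ gives $\mathsf N(w,u)=q\int V\,|\nabla u|^2$ and $\mathsf N(w,w)=q\int V\,\nabla u\cdot\nabla w$. Next, we have
\[
\int V\,w\,(-\Delta u)=\int V\,\nabla u\cdot\nabla w+\eps\int V\,\frac wu\,|\nabla u|^2\,.
\]
To see this, replace $V$ by $(u+\eta)^\eps$, integrate by parts, and let $\eta\to0_+$. Monotone convergence applies to the last term because $\eps<1$, and it shows that this term is finite. Testing the second equation in \eqref{EL} with $-\Delta u$, we therefore obtain
\[
\C\,\mathsf N(u,u)+\mathsf N(w,w)=q\int V\Big(\Lambda-\eps\,\frac wu\Big)\,|\nabla u|^2\,.
\]
The expansion of $\mathsf N(w-b\,u,w-b\,u)\ge0$ gives $\mathsf N(w,w)\ge2\,b\,\mathsf N(w,u)-b^2\,\mathsf N(u,u)$. The result follows from $\Lambda-2\,b-\eps\,w/u=\C-b^2+(1-b)^2+\eps\,\zeta$.\end{proof}

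If $\C$ is too close to $1$, Lemma~\ref{Lem:Gradient} says that the derivatives of $u$ have too low an energy to be compatible with Lemma~\ref{Lem:Gap}. Let us make this precise.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, part 3: the first inequality in \eqref{Asymptotics}]
Assume by contradiction that
\[
c:=\frac{1-\C}\eps\le\frac3{16}
\]
along a sequence of dimensions $d\to\infty$. All statements below are meant for $d$ large enough in this sequence. Let $\delta:=(1-\H)/\eps\in(0,c)$ and $Z:=\zeta/\eps$. By \eqref{Moments} and \eqref{EL},
\be{Z}
Z\le1+c-\delta\,,\quad\int Z\,d\rho=0\,,\quad\int Z^2\,d\rho\le\delta\,(c-\delta)\,,\quad Au=V\Big(1+\eps\,\frac{\delta+q\,Z}\C\Big)\,u\,.
\ee

\medskip\noindent\emph{Step 1: admissible potentials.} We use Bennett's estimate \cite{Bennett}. Since $x\mapsto(e^x-1-x)/x^2$ is increasing, the conditions $Z\le B$, $\int Z\,d\rho=0$ and $\int Z^2\,d\rho\le v$ imply that
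\[
\int e^{tZ}\,d\rho\le1+v\,\frac{e^{tB}-1-t\,B}{B^2}\quad\forall\,t\ge0\,,
\]
and the right-hand side increases with $t$. Take $t=8/3$. If $\delta\ge\frac1{16}$, we can choose $(B,v)=(\frac98,\frac9{1024})$, and the bound is $1+(e^3-4)/144=1.1117\ldots$ If $\delta\le\frac1{16}$, we can choose $(B,v)=(\frac{19}{16},\frac1{128})$, and the bound is $1.1083\ldots$ Now observe that
\[
1.112\;e^{75/128}=1.9979\ldots<2\,.
\]
As $p\to2$ and $Z\le\frac{19}{16}$, Lemma~\ref{Lem:Gap} therefore applies to any potential of the form
\be{Admissible}
a+t\,Z+2\,\chi\,,\quad a\le\tfrac{75}{256}+o(1)\,,\quad0\le t\le\tfrac43+o(1)\,,\quad0\le\chi\le1\,,\quad\int\chi\,d\rho=o(1)\,.
\ee

\medskip\noindent\emph{Step 2: $V$ is almost constant with respect to $\rho$.} The potential $\frac1{10}+(\delta+q\,Z)/\C$ is of the form \eqref{Admissible}, because $\frac1{10}+\frac3{16}<\frac{75}{256}$. For $g\in C^1(\S^d)$, we have
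\[
\scalar{u\,g}{A(u\,g)}=\int g^2\,u\,Au+\frac\eps d\int u^2\,|\nabla g|^2\,.
\]
Lemma~\ref{Lem:Gap} applied to $k=u\,g$ and the last identity in \eqref{Z} give the Poincar\'e inequality
\[
\mathrm{Var}_\rho(g)\le\frac{10}d\int u^2\,|\nabla g|^2\,.
\]
On the other hand, \eqref{EL} implies that $Au\le3\,u^q$. Testing this inequality with $(u+\eta)^{1-\eps}-\eta^{1-\eps}$, which lies between $0$ and $u^{1-\eps}$, we find that
\[
\frac{\eps\,(1-\eps)}d\int(u+\eta)^{-\eps}\,|\nabla u|^2\le3\,\|u\|_2^2\,.
\]
We take $g=(u+\eta)^{-\eps/2}$ and let $\eta\to0_+$. The function $y:=V^{-1/2}/\|u\|_2$ satisfies $\int y^2\,d\rho=1$, and we obtain $\mathrm{Var}_\rho(y)\le8\,\eps$. Hence $\int(y-1)^2\,d\rho\le16\,\eps$, and
\be{chi}
\chi:=\Big(1-\frac{d-2}d\,y^2\Big)_+\quad\mbox{satisfies}\quad0\le\chi\le1\,,\quad\int\chi\,d\rho\le\frac2d+8\,\sqrt\eps\,.
\ee
This holds for every normalized nonnegative maximizer, and thus for all conformal images of $u$.

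\medskip\noindent\emph{Step 3: a quadratic form and a choice of coordinates.} Let $b>0$ be such that $\C-b^2=\frac34\,\eps$. Then $(1-b)/\eps=\frac12\,(c+\frac34)+o(1)$. We define
\[
\psi:=a+\frac{4\,q}3\,Z\quad\mbox{with}\quad a:=\frac{4\,q\,(1-b)^2}{3\,\eps^2}=\frac13\Big(c+\frac34\Big)^2+o(1)\le\frac{75}{256}+o(1)\,,
\]
and
\[
\B(f,g):=\scalar f{Ag}-\int V\,(1+\eps\,\psi)\,f\,g\,.
\]
We shall use $\B$ only on functions bounded by a multiple of $u+|\nabla u|$, for which the integral is finite by Lemma~\ref{Lem:Gradient}. That lemma now reads
\be{N}
\mathsf N(u,u)\le\int V\,(1+\eps\,\psi)\,|\nabla u|^2+\eps\int V\,|\nabla u|^2\,.
\ee
Since $\frac13\,(c+\frac34)^2-c=\frac13\,(\frac34-c)^2\ge\frac{27}{256}>\frac1{10}$, we deduce from \eqref{Z} that
\be{Buu}
\B(u,u)=\eps\,\Big(\frac\delta\C-a\Big)\le-\,\frac\eps{10}\,.
\ee
By \eqref{Z} again, $Au-V(1+\eps\,\psi)\,u=V\phi$, where $\phi$ is a linear combination of $u$ and $w$ whose coefficients are conformally invariant. The measure $V\,u\,\phi\,d\sigma$ is simply transported by conformal transformations, and its total mass $\B(u,u)$ is nonzero. By Hersch's lemma (see Appendix~\ref{Sec:Formulae}), we may assume that
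\[
\B(\omega_j\,u,u)=\int\omega_j\,V\,u\,\phi=0\quad\forall\,j=1,\ldots,d+1\,.
\]
Let $X_j:=\nabla\omega_j\cdot\nabla$. By \eqref{KW}, we also have
\[
\B(X_ju,u)=\int V\phi\,X_ju=\frac{d-2}2\int\omega_j\,V\,u\,\phi=0\,.
\]

\medskip\noindent\emph{Step 4: test functions.} Let $\mathsf I:=\|\nabla u\|_2^2$, which is positive because $u$ is not constant. We define
\[
k_j:=X_ju+\beta\,\omega_j\,u\quad\mbox{with}\quad\beta:=\frac{2\,\mathsf I}{d\,\|u\|_2^2}>0\,.
\]
Then $\B(k_j,u)=0$ and $\sum_jk_j^2=|\nabla u|^2+\beta^2u^2$. Using \eqref{Bochner}, \eqref{Commutator} and \eqref{N}, we find that
\[
\sum_j\B(k_j,k_j)\le\eps\int V\,|\nabla u|^2-\frac4d\,\mathsf I-\frac{4\,\eps\,\beta}d\,\mathsf I+\beta^2\,\big(\eps\,\|u\|_2^2+\B(u,u)\big)\,.
\]
By the choice of $\beta$ and the identity $\frac\eps d\,\mathsf I=\E-\|u\|_2^2$, we have
\[
\frac4d\,\mathsf I+\frac{4\,\eps\,\beta}d\,\mathsf I-\eps\,\beta^2\,\|u\|_2^2=\frac4d\,\frac{\E\,\mathsf I}{\|u\|_2^2}\ge\eps\,\frac{d-2}d\int V\,y^2\,|\nabla u|^2\,.
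\]
Since $\beta^2\,\B(u,u)<0$, this proves the strict inequality
\be{Upper}
\sum_j\B(k_j,k_j)<\eps\int V\chi\,|\nabla u|^2\le\eps\sum_j\int V\chi\,k_j^2\,.
\ee
On the other hand, $\psi+2\,\chi$ is of the form \eqref{Admissible} by \eqref{chi}. For each $j$, Lemma~\ref{Lem:Gap} provides $f=k_j+\tau\,u$ such that $\B(f,f)\ge2\,\eps\int V\chi\,f^2$. Using $\B(k_j,u)=0$, \eqref{Buu} and $\int V\chi\,u^2=\int\chi\,d\rho\le\frac1{20}$, we get
\[
\B(k_j,k_j)=\B(f,f)-\tau^2\,\B(u,u)\ge2\,\eps\int V\chi\,(f^2+\tau^2u^2)\ge\eps\int V\chi\,k_j^2\,.
\]
This contradicts \eqref{Upper}.

\medskip We have shown that $\C_d<1-\frac3{4\,(d-2)}$ for $d$ large enough. This bound is smaller than $2^{-1/d}$ because $\log2<\frac34$. The existence of $\kappa$ follows, since $\C_d<1$ in each of the finitely many remaining dimensions. The proof of Theorem~\ref{Thm:Main} is complete.\end{proof}

\section{Onofri and logarithmic Hardy-Littlewood-Sobolev inequalities}\label{Sec:Onofri}

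Let $d\ge2$, and let $P$ be the operator on $\S^d$ which vanishes on constants and multiplies spherical harmonics of degree $k\ge1$ by $\frac{\Gamma(k+d)}{d!\,\Gamma(k)}$. For $f\in C^\infty(\S^d)$ and $g=e^f/\int e^f$, the deficits in the Beckner-Onofri inequality and in the logarithmic Hardy-Littlewood-Sobolev inequality \cite{Beckner,CL} are
\begin{align*}
\mathcal F[f]&:=\frac12\,\scalar f{Pf}+\int f-\log\int e^f\,,\\
\mathcal G[f]&:=\int g\log g+d\iint g(\omega)\,g(\omega')\,\log|\omega-\omega'|+\mathsf k_d\,,
\end{align*}
where the constant $\mathsf k_d$ is such that $\mathcal G[0]=0$. It is known from \cite{DJ,JN} that $0\le\mathcal G\le\mathcal F$. The functional $\mathcal F$ vanishes at $f=\log J_\gamma$, and the corresponding Euler-Lagrange equation is $P\log J_\gamma=J_\gamma-1$.

\begin{prop}\label{Prop:Onofri} For any $d\ge2$, the supremum of $\mathcal G[f]/\mathcal F[f]$ over the functions $f\in C^\infty(\S^d)$ with $\mathcal F[f]>0$ is equal to $1$.\end{prop}
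\begin{proof} Fix $\beta>\frac12$. Let $J_\pm=(\cosh t\mp\omega_{d+1}\sinh t)^{-d}$, $L=\sinh t$ and $r^2=1-\omega_{d+1}^2$, and consider
\[
f:=\beta\,(\log J_++\log J_-)=-\,\beta\,d\,\log(1+L^2r^2)\le0\,.
\]
The functions $(1+|x|^2)^{-\beta d}$ and $(1+|x|^2)^{-\beta d}\log(1+|x|^2)$ are integrable on $\R^d$. After rescaling by $L$ near each pole, we find that, as $L\to\infty$,
\[
\int f=-\,2\,\beta\,d\,\log L+O(1)\,,\quad\log\int e^f=-\,d\,\log L+O(1)\,,\quad\int g\,f=O(1)\,.
\]
Moreover, $g\le K\,L^d$, and $g\,d\sigma$ converges weakly to the average of the Dirac masses at the two poles.

Since $Pf=\beta\,(J_++J_--2)$ and $f\le0$, we have $\frac12\,\scalar f{Pf}\le-\,\beta\int f$. Therefore
\[
\mathcal F[f]\le(1-2\,\beta+2\,\beta^2)\,d\,\log L+O(1)\,.
\]
As for $\mathcal G$, the entropy is $\int g\log g=\int g\,f-\log\int e^f=d\,\log L+O(1)$. For $L\ge1$, we have
\[
\log|\omega-\omega'|\ge-\,\mathbf 1_{|\omega-\omega'|<1}\,\log L-\log_-\big(L\,|\omega-\omega'|\big)\,,
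\]
where $\log_-:=\max\{-\log,0\}$. The integral of the indicator function against $g\otimes g$ tends to $\frac12$. The integral of the last term is bounded, because $g\le K\,L^d$. Hence $\mathcal G[f]\ge\big(\frac12+o(1)\big)\,d\,\log L$ and
\[
\liminf_{L\to\infty}\frac{\mathcal G[f]}{\mathcal F[f]}\ge\frac1{1+(2\,\beta-1)^2}\,.
\]
The conclusion follows by letting $\beta\to\frac12$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Onofri}] If $d=2$, then $P=-\frac12\,\Delta$. After a stereographic projection and a division by $M$, \eqref{Onofri} becomes $\mathcal G[f]\le\C_2\,\mathcal F[f]$ for the functions $f\in C^\infty(\S^2)$ which vanish near the pole. Both functionals are unchanged when a constant is added to $f$. Furthermore, any smooth function is a limit, uniformly and in $H^1(\S^2)$, of smooth functions which are constant near the pole. The inequality thus extends to $C^\infty(\S^2)$, and $\C_2\ge1$ by Proposition~\ref{Prop:Onofri}. The reverse inequality is \cite[Theorem~2]{DJ}.\end{proof}

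\appendix
\section{Some formulae on the sphere}\label{Sec:Formulae}

We collect the identities used in Section~\ref{Sec:Large}, with $A=1-\frac\eps d\,\Delta$. The coordinate functions satisfy $\nabla^2\omega_j=-\,\omega_j\,\mathrm{Id}$, and we have
\[
\sum_j\omega_j\,X_ju=0\,,\quad\sum_j(X_ju)^2=|\nabla u|^2\,,\quad\sum_j|\nabla X_ju|^2=|\nabla^2u|^2+|\nabla u|^2\,.
\]
Bochner's formula $\int|\nabla^2u|^2=\int(\Delta u)^2-(d-1)\int|\nabla u|^2$ then gives
\be{Bochner}
\sum_j\scalar{X_ju}{A\,X_ju}=\mathsf N(u,u)-\frac4d\,\|\nabla u\|_2^2\,.
\ee
From $A(\omega_j\,u)=\omega_j\,Au+\eps\,\omega_j\,u-\frac{2\eps}d\,X_ju$, we obtain
\be{Commutator}
\sum_j\scalar{X_ju}{A(\omega_j\,u)}=-\,\frac{2\,\eps}d\,\|\nabla u\|_2^2\,,\quad\sum_j\scalar{\omega_j\,u}{A(\omega_j\,u)}=\scalar u{Au}+\eps\,\|u\|_2^2\,.
\ee

For $f\in C^1(\S^d)$ we have $\int X_jf=d\int\omega_j\,f$. For $w\in C^2(\S^d)$, this implies that
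\[
\int\nabla X_jw\cdot\nabla w=\frac{d-2}2\int\omega_j\,|\nabla w|^2\,,\quad\int\omega_j\,w\,(-\Delta w)=\int\omega_j\,|\nabla w|^2+\frac d2\int\omega_j\,w^2\,.
\]
These formulae yield the Kazdan-Warner identity $\int X_jw\;Aw=\frac{d-2}2\int\omega_j\,w\,Aw$. If $Aw=u^q=V\,u$, then
\[
q\int V\,w\,X_ju=\int w\,X_j(u^q)=d\int\omega_j\,w\,u^q-\int u^q\,X_jw=\frac{d+2}2\int\omega_j\,w\,u^q\,.
\]
We also have $\int u^q\,X_ju=\frac dp\int\omega_j\,u^p$. Consequently, for any linear combination $\phi$ of $u$ and $w$,
\be{KW}
\int V\phi\,X_ju=\frac{d-2}2\int\omega_j\,V\,u\,\phi\,.
\ee

Finally, we use Hersch's lemma in the following form, for which we refer to \cite{FL}: if $m\in\L^1(\S^d)$ and $\int m\ne0$, then there is a conformal transformation $\gamma$ such that $\int\gamma(\omega)\,m(\omega)\,d\sigma=0$. No sign condition on $m$ is needed. Indeed, let $\gamma_z$, $|z|<1$, be the conformal dilations centered at $z/|z|$, with $\gamma_0=\mathrm{Id}$ and $\gamma_z\to z/|z|$ almost everywhere as $|z|\to1$. By dominated convergence, $z\mapsto\int\gamma_z\,m/\int m$ extends continuously to the closed unit ball and is the identity on its boundary. It vanishes somewhere by Brouwer's theorem.

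\end{document}
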